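\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\begin{document}

\title[Nekhoroshev estimates for H\"older steep Hamiltonians]{A short proof of Nekhoroshev estimates for H\"older steep Hamiltonians}
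\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Barbieri, Marco and Massetti on the long time stability of $C^\ell$ perturbations of steep integrable Hamiltonians. In $n$ degrees of freedom, with $\ell\ge n+1$ real and steepness indices $\al_i$, the exponents are $(\ell-1)/(2n\al_1\cdots\al_{n-2})+1/2$ for the time and $1/(2n\al_1\cdots\al_{n-1})$ for the radius. Finitely many terms of a formal first integral replace the analytic normal form, and a decreasing chain of subspaces attached to the orbit replaces the covering by resonant blocks. The same argument removes the logarithmic loss in the stability time, and improves both exponents when $\ell>1+n\al_1\cdots\al_{n-2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\paraga The aim of this paper is to prove Nekhoroshev's estimates for steep systems of finite regularity by elementary means. We consider Hamiltonians
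\begin{equation}\label{eq:H}
H(I,\theta)=h(I)+f(I,\theta),\qquad (I,\theta)\in B\times\T^n,
\end{equation}
where $B\subset\R^n$ is a ball, $\T^n=\R^n/2\pi\Z^n$, and $f$ has size $\eps$ in a H\"older norm. The problem is to show that along every orbit the actions move by $O(\eps^{\tb})$ during a time of order $\eps^{-\ta}$, with exponents $\ta$ and $\tb$ as large as possible.

\paraga {\bf Earlier results.} For analytic $H$ and steep $h$, Nekhoroshev \cite{Nek} proved stability for times of order $\exp(c\eps^{-a})$. In the quasi-convex case the value $a=1/(2n)$ was reached by Lochak and Neishtadt \cite{LN} and by P\"oschel \cite{Pos}. Guzzo, Chierchia and Benettin \cite{GCB} extended P\"oschel's geometry of resonances to steep functions with indices $\al_1,\dots,\al_{n-1}$. They obtained $a=1/(2n\al_1\cdots\al_{n-2})$, with a radius of order $\eps^{a/\al_{n-1}}$.

In class $C^\ell$ the times are polynomial. For integer $\ell$, Bounemoura found $\ta=(\ell-2)/(2n)$ and $\tb=1/(2n)$ in the quasi-convex case \cite{Bou10}, and much smaller exponents for a prevalent class of integrable parts \cite{Bou11}. Bambusi and Langella \cite{BL} gave a simple proof for $C^\infty$ perturbations of $h=|I|^2/2$, based on a global normal form.

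The steep H\"older case was settled by Barbieri, Marco and Massetti \cite{BMM}, and we know of no other proof that reaches their exponents. They approximate $f$ by an analytic function, estimate its weighted Fourier norm on a complex domain, and apply the normal form lemma of \cite{Pos} in the extended resonant blocks of \cite{GCB}. The three geometric lemmas on these blocks are quoted from \cite{GCB}. Their smoothing method has since been applied near Diophantine tori \cite{BF}.

\paraga {\bf Purpose of the work.} We prove the theorem of \cite{BMM} without using any result of perturbation theory or of the geometry of resonances. There is no complex domain, no change of coordinates, and no covering of the action space. Two observations make this possible.

First, the small parameter of the perturbation series is smaller, by a factor equal to the ultraviolet cutoff, than the one in the analytic normal form lemma. It is therefore a positive power of $\eps$. A fixed number of terms of the series is enough, and the growth of the constants with the order is irrelevant.

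Second, when an orbit leaves a resonance, the next resonance can be chosen \emph{inside} the one just left. Two resonances of the same multiplicity are then never compared, so that neither extended blocks nor a non-overlapping lemma are needed.

Section \ref{sec:scheme} explains both points and gives the sources of the ideas that we borrow.

\paraga {\bf Main results.} Let $n\ge2$. We write $|\cdot|$ for the Euclidean norm, $\pi_V$ for the orthogonal projection onto a subspace $V$, and $B_\infty(0,R)$ for the open ball of radius $R$ in the sup norm. Put $B=B_\infty(0,R)$. We assume that
\begin{equation}\label{eq:hyp}
h \text{ is } C^\infty \text{ near }\overline B,\qquad |f|_{C^\ell(B\times\T^n)}\le\eps,\qquad \ell\in\R,\quad \ell\ge n+1,
\end{equation}
and we set $\om=\nabla h$.

\begin{defn}[Steepness]
The function $h$ is \emph{steep} on $B$, with indices $\al_1,\dots,\al_{n-1}\ge1$, if $\inf_B|\om|>0$ and there are positive numbers $\kappa_1,\dots,\kappa_{n-1},\xi_0$ such that
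\begin{equation}\label{eq:steep}
\max_{0\le\eta\le\xi}\ \min_{u\in\Gamma,\ |u|=\eta}|\pi_\Gamma\,\om(I+u)|>\kappa_j\,\xi^{\al_j}
\end{equation}
whenever $I\in B$, $0<\xi\le\xi_0$, and $\Gamma\subset\om(I)^\perp$ is a subspace of dimension $j\ge1$.
\end{defn}

\begin{thm}[Stability estimates]\label{thm:main}
Let $H$ satisfy \eqref{eq:H} and \eqref{eq:hyp}, with $h$ steep on $B$. Set
\begin{equation}\label{eq:exp}
p:=n\al_1\cdots\al_{n-2},\qquad \ta:=\frac{\ell-1}{2p}+\frac12,\qquad \tb:=\frac1{2p\,\al_{n-1}}.
\end{equation}
There are positive constants $\eps_0,c,C$, depending only on $n,\ell,R,h$, such that for $0<\eps\le\eps_0$ every solution with $I(0)\in B_\infty(0,R/4)$ is defined and satisfies
\begin{equation}\label{eq:main}
|I(t)-I(0)|\le C\eps^{\tb}\qquad\text{for}\qquad |t|\le c\,\eps^{-\ta}.
\end{equation}
More generally, for any $0<a<1/(2p-1)$ the same holds with
\begin{equation}\label{eq:exp2}
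\ta:=1+a(\ell-1-p),\qquad \tb:=a/\al_{n-1},
\end{equation}
and with constants that also depend on $a$. The choice $a=1/(2p)$ gives \eqref{eq:exp}.
\end{thm}

\begin{rmk}
Theorem 1.1 of \cite{BMM} is the estimate \eqref{eq:main} with the exponents \eqref{eq:exp}, for analytic $h$ and $n\ge3$, over the shorter time $c\,|\ln\eps|^{1-\ell}\eps^{-\ta}$. It is thus contained in Theorem \ref{thm:main}.
\end{rmk}

\paraga {\bf Prospects.} If $\ell>p+1$, any $a$ strictly between $1/(2p)$ and $1/(2p-1)$ increases both exponents. So the values \eqref{eq:exp} are not optimal in that range, and we do not know the optimal ones. This says nothing about the analytic exponent, which is conjectured to be optimal in \cite{GCB}. Our confinement result, Proposition \ref{prop:conf}, is a statement about continuous curves and does not involve $f$. It is therefore available in other regularity classes as well.

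\smallskip
Section \ref{sec:scheme} is an informal overview. Section \ref{sec:func} introduces a class of functions, which is used in Section \ref{sec:int} to construct approximate integrals. Section \ref{sec:stab} contains the confinement argument and the proof of Theorem \ref{thm:main}.

\section{The classical scheme and its simplification}\label{sec:scheme}

Nothing in this section is used in the proofs.

\paraga {\bf Small divisors and fast drift.} Fix a cutoff $K$ and a subspace $V$, and suppose that $|k\cdot\om(I)|\ge Kr$ for all integer vectors $k\notin V$ with $|k|\le K$. One expects the actions to move parallel to $V$, up to an error of order $r$. The normal form lemma of \cite{Pos} gives this when $\eps/r^2$ is smaller than a constant. The exponents \eqref{eq:exp} correspond to $r\sim\sqrt\eps$, where this condition leaves no room.

However, $\dot I=O(\eps)$, so the divisor $k\cdot\om(I)$ varies at a rate $O(K\eps)$. The ratio of this rate to the square of the divisor is at most of order
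\[
\lambda=\frac{\eps}{Kr^2},
\]
which is about $1/K$ when $r\sim\sqrt\eps$. We shall expand in powers of $\lambda$. To see this gain one has to measure functions by their derivatives only, ignoring their size.

The construction of formal integrals by Lie transforms is classical, see for instance \cite{GG}. A fixed number of averaging steps is also used in \cite{Bou10} and \cite{BL}, and our class of functions is a variant of the symbol classes of \cite{BL}. As in \cite{BMM}, we first smooth $f$ with the Jackson--Moser--Zehnder kernel (see \cite{Sal}) and treat the difference as an error, but we need only real estimates.

\paraga {\bf Hierarchy of resonances.} By steepness, an orbit that moves parallel to $V$ either stays in a small ball or leaves the zone where $\pi_V\om$ is small. Nekhoroshev's trapping argument \cite{Nek,BGG} shows that the multiplicity of the resonance then drops. Classically this is deduced from the fact that the extended block of a resonance meets no other zone of the same multiplicity. Here, at the exit time, we select a maximal resonant subspace $W$ of $V$. The vectors of $V\setminus W$ are nonresonant by maximality, and those outside $V$ are already known to be nonresonant.

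The idea of weighting the width of a zone by a lattice volume is P\"oschel's, and Lemma \ref{lem:gap} is a form of his geometric lemma \cite{Pos}. The powers of $K$ in the widths are those of \cite{GCB}. Lemma \ref{lem:steep} is the usual way of applying steepness, compare \cite{Nek} and \cite[Lemma 2.1]{GCB}. Arguing along a single orbit goes back to Niederman \cite{Nie} and to Bounemoura and Niederman \cite{BN}, who use periodic approximations and obtain smaller exponents.

\section{Functional setting}\label{sec:func}

\paraga {\bf H\"older norms and constants.} For integer $\ell$, $|f|_{C^\ell}$ is the largest sup norm of a derivative of order at most $\ell$. Otherwise one takes the derivatives of order at most $q=\lfloor\ell\rfloor$, and adds the supremum of $|\partial^\beta f(x)-\partial^\beta f(y)|/|x-y|^{\ell-q}$ over all $\beta$ of order $q$ and $0<|x-y|<1$.

Put $B'=B_\infty(0,R/2)$. In Sections \ref{sec:func} and \ref{sec:int} we fix an integer $N\ge1$, and we consider a subspace $V\subset\R^n$ and parameters
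\begin{equation}\label{eq:Kr}
K\ge1,\qquad 0<r\le 1/K.
\end{equation}
The letter $C$ denotes constants that depend only on $n,\ell,R,h,N$, and $C_\beta$ may also depend on a multi-index $\beta$. These constants never depend on $f,\eps,K,r,V$.

\paraga {\bf Domains and norms.} Let $\Z^n_K=\{k\in\Z^n:|k|\le K\}$. The small divisors outside $V$ are measured by
\[
\gamma_V(I):=\min_{k\in\Z^n_K\setminus V}\frac{|k\cdot\om(I)|}{K},\qquad \gamma_{\R^n}:=+\infty.
\]
We work on the open set $U=\{I\in B':\gamma_V(I)>r/2\}$, with trigonometric polynomials $u=\sum_k u_k(I)e^{\im k\cdot\theta}$ whose coefficients are $C^\infty$ on $U$. The \emph{degree} of $u$ is the largest $|k|$ that occurs, and $\Pi_Vu$ is the sum of the terms with $k\in V$. The norm
\[
\|u\|:=\sup_{I\in U}\sum_k|u_k(I)|
\]
is submultiplicative. The Cauchy--Schwarz inequality, Parseval's identity and the convergence of $\sum_k(1+|k|)^{-2n}$ give
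\begin{equation}\label{eq:wiener}
\sup_{U\times\T^n}|u|\le\|u\|\le C|u|_{C^n}.
\end{equation}

\paraga {\bf Moderate functions.} Let $\{u,w\}=\partial_\theta u\cdot\partial_Iw-\partial_Iu\cdot\partial_\theta w$, so that $\dot u=\{u,H\}$ along solutions. For $\beta=(\beta',\beta'')\in\N^n\times\N^n$ we introduce the rescaled objects
\[
D^\beta:=(r\partial_I)^{\beta'}(K^{-1}\partial_\theta)^{\beta''},\qquad [u,w]:=\frac rK\{u,w\},\qquad H_0:=\frac h{r^2}.
\]

\begin{defn}
A trigonometric polynomial $u$, depending on $f,\eps,K,r,V$, is \emph{moderate} if $\|D^\beta u\|\le C_\beta$ for every $\beta\ne0$.
\end{defn}

No bound on $\|u\|$ is required. Deleting harmonics from a moderate function leaves it moderate.

\begin{lemma}\label{lem:mod}
Let $u$ and $w$ be moderate.
\begin{enumerate}
\item The bracket $[u,w]$ is moderate, $\|[u,w]\|\le C$, and $\deg[u,w]\le\deg u+\deg w$.
\item If $\deg u\le K$, there is a moderate $\chi$ with $\deg\chi\le\deg u$ and $[H_0,\chi]=\Pi_Vu-u$.
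\end{enumerate}
\end{lemma}

\begin{proof}
The bracket $[u,w]$ is a sum of $2n$ products $\pm D^{\beta_1}u\,D^{\beta_2}w$ with $\beta_1,\beta_2$ of order one. So (1) follows from Leibniz's rule.

For (2), put $d_k(I)=k\cdot\om(I)/(Kr)$. The operator $[H_0,\cdot\,]$ multiplies the $k$-th harmonic by $-\im d_k$, so a solution is
\[
\chi=\sum_{k\in\Z^n_K\setminus V}\frac{u_k\,e^{\im k\cdot\theta}}{\im\,d_k}.
\]
For these $k$ we have $|d_k|>1/2$ on $U$. Since $r\le1$, we also have $|D^\beta d_k|\le C_\beta|k|/K$ for $\beta\neq0$. Hence
\[
|1/d_k|\le2,\qquad |D^\beta(1/d_k)|\le C_\beta|k|/K\le C_\beta\quad(\beta\ne0).
\]
Let $\beta\ne0$ and expand $D^\beta\chi$ by Leibniz's rule. The terms in which some derivative falls on $u_ke^{\im k\cdot\theta}$ have bounded norm, because $u$ is moderate. The remaining term has norm at most
\[
C_\beta\sup_{I\in U}\sum_k\frac{|k|}K|u_k(I)|\le C_\beta\sum_{i=1}^n\|K^{-1}\partial_{\theta_i}u\|,
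\]
which is bounded for the same reason.
\end{proof}

\section{Smoothing and approximate integrals}\label{sec:int}

We show that the actions move almost parallel to $V$ as long as $\gamma_V\ge r$. Steepness is not used in this section.

\subsection{Smoothing}

\begin{lemma}\label{lem:smooth}
There is a trigonometric polynomial $g$ of degree at most $K/N$ such that $F:=Kg/\eps$ is moderate and
\begin{equation}\label{eq:approx}
|\nabla(f-g)|\le C\eps K^{1-\ell}\qquad\text{on }B'\times\T^n.
\end{equation}
\end{lemma}

\begin{proof}
Multiply $f$ by a fixed smooth function of $I$ that equals $1$ on $B'$ and has compact support in $B$. We may then regard $f$ as a function on $\R^{2n}$, periodic in $\theta$, with $|f|_{C^\ell}\le C\eps$. Fix a real Schwartz function $\varphi$ on $\R^{2n}$ whose Fourier transform $\widehat\varphi(\zeta)=\int\varphi(y)e^{-\im\zeta\cdot y}dy$ equals $1$ near $0$ and vanishes for $|\zeta|\ge1/N$. Set
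\[
g(x)=\int_{\R^{2n}}f(x-y/K)\,\varphi(y)\,dy,\qquad x=(I,\theta).
\]
Then $g_k(I)=\int_{\R^n} f_k(I-y'/K)\varphi_k(y')\,dy'$, where $\widehat{\varphi_k}=\widehat\varphi(\cdot\,,k/K)$. So $g_k=0$ for $|k|>K/N$.

By Taylor's formula, $\nabla f(x-y/K)$ is a polynomial in $y$ with constant term $\nabla f(x)$, up to an error at most $C\eps(|y|/K)^{\ell-1}$. Since $\varphi$ has integral $1$ and all its other moments vanish, \eqref{eq:approx} follows.

Finally, for every $\beta$ we have
\[
D^\beta\nabla g(x)=(rK)^{\beta'_1+\dots+\beta'_n}\int_{\R^{2n}}\nabla f(x-y/K)\,\partial^\beta\varphi(y)\,dy.
\]
As $rK\le1$ and $\ell\ge n+1$, this function has $C^n$ norm at most $C_\beta\eps$. By \eqref{eq:wiener}, $\|D^\beta\nabla g\|\le C_\beta\eps$. Since $K^{-1}\partial_\theta F=\partial_\theta g/\eps$ and $r\partial_IF=rK\,\partial_Ig/\eps$, the function $F$ is moderate.
\end{proof}

\subsection{Approximate integrals}

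The following property is all that we shall need to know about the solutions.

\begin{defn}
A continuous curve $I:[0,T]\to B'$ is \emph{$(K,r,A)$-guided} if, for every subspace $V\subset\R^n$ and every interval $[s,t]\subset[0,T]$ on which $\gamma_V(I(\cdot))\ge r$,
\[
\dist\big(I(t)-I(s),V\big)\le Ar.
\]
\end{defn}

\begin{prop}\label{prop:guided}
There is $A\ge1$, depending only on $n,\ell,R,h,N$, with the following property. Assume \eqref{eq:Kr} and
\begin{equation}\label{eq:small}
\lambda^N\le K^{1-\ell},\qquad\text{where}\quad\lambda:=\frac\eps{Kr^2}.
\end{equation}
If $(I,\theta):[0,T]\to B'\times\T^n$ is a solution of $H$ and $T\le rK^{\ell-1}/\eps$, then $I$ is $(K,r,A)$-guided.
\end{prop}

\begin{proof}
Fix $V\ne\R^n$ and a unit vector $\nu\perp V$. We shall construct a function $J$ on $U\times\T^n$ such that, uniformly in $\nu$,
\begin{equation}\label{eq:J}
|J-\nu\cdot I|\le Cr,\qquad |\{J,H\}|\le C\eps K^{1-\ell}.
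\end{equation}
This is enough. Indeed, if $\gamma_V(I(\cdot))\ge r$ on $[s,t]$, the actions stay in $U$ during that interval, and so $|\nu\cdot(I(t)-I(s))|\le 2Cr+CT\eps K^{1-\ell}\le3Cr$.

Take $g$ and $F$ from Lemma \ref{lem:smooth}. Then $h+g=r^2(H_0+\lambda F)$.

\smallskip\noindent$\bullet$ {\it Formal averaging.} Let $z$ be a formal variable and $L=\sum_{m=1}^Nz^m[\,\cdot\,,\chi_m]$, where the $\chi_m$ are to be chosen. For $1\le m\le N$, the coefficient of $z^m$ in $e^L(H_0+zF)$ is the sum of the terms
\[
\frac1{q!}\,[\cdots[[G,\chi_{i_1}],\chi_{i_2}],\dots,\chi_{i_q}],\qquad q\ge0,
\]
where either $G=H_0$ and $i_1+\dots+i_q=m$, or $G=F$ and $i_1+\dots+i_q=m-1$. One of these terms is $[H_0,\chi_m]$. The sum $F_m$ of the others involves only $\chi_1,\dots,\chi_{m-1}$, and $F_1=F$.

We choose the $\chi_m$ by induction, in such a way that $\chi_m$ and $[H_0,\chi_m]$ are moderate of degree at most $mK/N$. If this holds for the indices below $m$, then $F_m$ is moderate of degree at most $mK/N\le K$, by Lemma \ref{lem:mod}(1). Lemma \ref{lem:mod}(2) then gives a suitable $\chi_m$, with $[H_0,\chi_m]=\Pi_VF_m-F_m$. Thus
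\begin{equation}\label{eq:formal}
e^L(H_0+zF)=H_0+\sum_{m=1}^Nz^m\,\Pi_VF_m+O(z^{N+1}).
\end{equation}

\smallskip\noindent$\bullet$ {\it The integral.} The function $J_0=\nu\cdot I/r$ is moderate, and $[J_0,u]=-K^{-1}\nu\cdot\partial_\theta u$. Since $\nu\perp V$, the bracket of $J_0$ with \eqref{eq:formal} is $O(z^{N+1})$. By Jacobi's identity $L$ is a derivation of the bracket, so $e^{-L}$ preserves brackets. Writing $e^{-L}J_0=\sum_{m\ge0}z^mJ_m$, we obtain
\begin{equation}\label{eq:exact}
\Big[\sum_{m=0}^Nz^mJ_m,\ H_0+zF\Big]=z^{N+1}[J_N,F],
\end{equation}
because the left side is $O(z^{N+1})$ and is a polynomial in $z$ of degree at most $N+1$. We evaluate this polynomial identity at $z=\lambda$, and set
\[
J:=r\sum_{m=0}^N\lambda^mJ_m.
\]
By Lemma \ref{lem:mod}(1), the functions $J_1,\dots,J_N$ and $[J_N,F]$ are moderate and bounded by $C$. As $\lambda\le1$ by \eqref{eq:small}, this gives the first estimate in \eqref{eq:J}, as well as $|\partial_IJ|\le C$ and $|\partial_\theta J|\le CrK\le C$. By \eqref{eq:exact} and the relation $Kr^2\lambda=\eps$,
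\[
\{J,H\}=\eps\lambda^N[J_N,F]+\{J,f-g\}.
\]
Both terms are at most $C\eps K^{1-\ell}$ in absolute value, by \eqref{eq:small} and \eqref{eq:approx}.
\end{proof}

\section{Estimates of stability}\label{sec:stab}

We now assume that $h$ is steep and prove that guided curves are confined. Fix $A\ge1$. Let $M\ge1$ be a Lipschitz constant of $\om$ on $B$, and put $\mu=\min(1,\inf_B|\om|)$ and $\al_0=1$. For $V\ne\R^n$, the function $\gamma_V$ is also $M$-Lipschitz.

\subsection{Steepness along a curve}

\begin{lemma}\label{lem:steep}
There is $S\ge1$, depending only on $n,R,h,A$, with the following property. Let $W$ be a subspace of dimension $j\le n-1$, let $\delta>0$, and let $I:[s,s']\to B'$ be a continuous curve such that, for all $t$,
\[
\dist\big(I(t)-I(s),W\big)\le A\delta,\qquad|\pi_W\,\om(I(t))|\le\delta.
\]
Then $|I(t)-I(s)|\le S\delta^{1/\al_j}$ for all $t$.
\end{lemma}

\begin{proof}
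The case $j=0$ is part of the hypothesis, so let $j\ge1$. In this proof the constants depend on $n,R,h,A$. Since $B'$ is bounded, we may assume that $\delta$ is smaller than any given positive constant.

The vector $\om(I(s))$ makes an angle at most $\arcsin(\delta/\mu)$ with its projection on $W^\perp$. Let $Q$ be the plane rotation by this angle that turns the direction of the projection into that of $\om(I(s))$. The subspace $\Gamma=QW$ has dimension $j$ and is orthogonal to $\om(I(s))$, and $\pi_\Gamma=Q\pi_WQ^{-1}=\pi_W+O(\delta)$.

Put $u(t)=\pi_\Gamma(I(t)-I(s))$. Then $I(s)+u(t)=I(t)+O(\delta)$. Hence this point lies in $B$, and for some constant $C'$,
\[
|\pi_\Gamma\,\om(I(s)+u(t))|\le C'\delta\qquad\text{for all }t.
\]
Let $\xi=(C'\delta/\kappa_j)^{1/\al_j}$, which we may assume to be at most $\xi_0$. If $|u(t)|$ reached $\xi$, it would take every value $\eta\in[0,\xi]$. The left side of \eqref{eq:steep} at $I(s)$ would then be at most $C'\delta=\kappa_j\xi^{\al_j}$, which is impossible. So $|I(t)-I(s)|\le\xi+O(\delta)=O(\delta^{1/\al_j})$.
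\end{proof}

\subsection{The widths of the resonances}

For $K\ge1$ define
\begin{equation}\label{eq:x}
x_n=\mu K^{-n},\qquad x_{n-1}=\frac{x_n}4,\qquad x_j=\Big(\frac{x_{j+1}}{8MS}\Big)^{\al_j}\quad(0\le j\le n-2).
\end{equation}
Then $x_j\le x_{j+1}/4$ for all $j<n$, and
\begin{equation}\label{eq:c0}
x_0=c_0K^{-p},
\end{equation}
where $c_0\in(0,1]$ depends only on $n,R,h,A$.

A \emph{$K$-subspace} is a subspace spanned by vectors of $\Z^n_K$. Both $\{0\}$ and $\R^n$ are $K$-subspaces. For a $K$-subspace $W$ of dimension $j$, put
\[
v(W):=K^{-j}\min\vol(k_1,\dots,k_j),\qquad v(\{0\}):=1.
\]
Here $\vol$ is the $j$-dimensional volume of the parallelepiped, and the minimum is over the bases of $W$ contained in $\Z^n_K$. Adding a vector $k\in\Z^n_K\setminus W$ to a minimizing basis gives
\begin{equation}\label{eq:height}
v(W+\R k)\le v(W)\,\frac{|k-\pi_Wk|}K\le v(W).
\end{equation}
So $v$ is nonincreasing with respect to inclusion, and in particular $v(W)\le1$. Moreover $v(W)\ge K^{-j}$, since the Gram determinant of an integer basis is a positive integer. We set
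\[
\delta_W:=\frac{x_j}{v(W)}\quad(j\le n),\qquad \rho_W:=\frac{x_{j+1}}{2v(W)}\quad(j<n).
\]
The bounds on $x_j$ and $v$ give
\begin{equation}\label{eq:widths}
\delta_{\R^n}\le\inf_B|\om|,\qquad\text{and}\qquad 2x_0\le2\delta_W\le\rho_W\le 1/K\quad\text{for }W\ne\R^n.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $W$ be a $K$-subspace, $k\in\Z^n_K\setminus W$ and $W'=W+\R k$. If $y\in\R^n$ satisfies $|\pi_Wy|\le\delta_W$ and $|\pi_{W'}y|\ge\delta_{W'}$, then $|k\cdot y|\ge K\rho_W$.
\end{lemma}

\begin{proof}
Let $j=\dim W$ and $k'=k-\pi_Wk$. Since $W'$ is the orthogonal sum of $W$ and $\R k'$,
\[
|k'|\,|\pi_{W'}y|\le|k'|\,|\pi_Wy|+|k'\cdot y|\le2K|\pi_Wy|+|k\cdot y|.
\]
Multiply by $v(W)/K$ and use \eqref{eq:height}. This gives $x_{j+1}\le2x_j+v(W)|k\cdot y|/K$, and the claim follows because $2x_j\le x_{j+1}/2$.
\end{proof}

\subsection{Confinement of guided curves}

\begin{prop}\label{prop:conf}
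Let $K\ge1$ and $r=c_0K^{-p}$. Every $(K,r,A)$-guided curve $I:[0,T]\to B'$ satisfies
\[
|I(t)-I(0)|\le nSK^{-1/\al_{n-1}}\qquad(0\le t\le T).
\]
\end{prop}

\begin{proof}
Write $\om(t)$ and $\gamma_V(t)$ for the values of $\om$ and $\gamma_V$ at $I(t)$. For $s\in[0,T]$ and a $K$-subspace $V$, call $(s,V)$ an \emph{exit} if
\[
|\pi_V\,\om(s)|\ge\delta_V\qquad\text{and}\qquad\gamma_V(s)\ge\delta_V.
\]
By \eqref{eq:widths}, $(0,\R^n)$ is an exit. No pair $(s,\{0\})$ is an exit. It therefore suffices to prove the following claim, and to apply it at most $n$ times.

\smallskip
{\it If $(s,V)$ is an exit, there is $s'\in[s,T]$ such that $|I(t)-I(s)|\le SK^{-1/\al_{n-1}}$ on $[s,s']$, and either $s'=T$ or $(s',W)$ is an exit for some $W\subsetneq V$.}

\smallskip\noindent$\bullet$ {\it Choice of $W$.} Let $W$ be maximal among the $K$-subspaces of $V$ that satisfy $|\pi_W\,\om(s)|<\delta_W$. This family contains $\{0\}$ and does not contain $V$. Let $j=\dim W$.

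If $k\in\Z^n_K$ lies in $V\setminus W$, then $|k\cdot\om(s)|\ge K\rho_W$, by maximality and Lemma \ref{lem:gap}. If it lies outside $V$, then $|k\cdot\om(s)|\ge K\delta_V\ge K\rho_W$, because $x_{\dim V}\ge x_{j+1}$ and $v(V)\le v(W)$. Thus
\begin{equation}\label{eq:start}
\gamma_W(s)\ge\rho_W\ge2\delta_W.
\end{equation}

\smallskip\noindent$\bullet$ {\it Choice of $s'$.} Let $s'\in[s,T]$ be the largest time such that
\begin{equation}\label{eq:stop}
|\pi_W\,\om(t)|\le\delta_W\quad\text{and}\quad\gamma_W(t)\ge\delta_W\qquad\text{for all }t\in[s,s'].
\end{equation}
The curve is guided and $\delta_W\ge x_0=r$. So Lemma \ref{lem:steep} applies with $\delta=\delta_W$, and
\[
|I(t)-I(s)|\le \Delta:=S\delta_W^{1/\al_j}\qquad\text{on }[s,s'].
\]

\smallskip\noindent$\bullet$ {\it The next exit.} We check that $\Delta\le SK^{-1/\al_{n-1}}$ and $\gamma_W(s')>\delta_W$.

If $j\le n-2$, then \eqref{eq:x}, \eqref{eq:widths} and $v(W)\le1$ give
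\[
\Delta\le\frac{S\,x_j^{1/\al_j}}{v(W)}=\frac{\rho_W}{4M}\le\frac1K\le SK^{-1/\al_{n-1}}.
\]
By \eqref{eq:start}, it follows that $\gamma_W(s')\ge\rho_W-M\Delta\ge\frac34\rho_W>\delta_W$.

If $j=n-1$, the bound on $\Delta$ follows from $\delta_W\le1/K$. Moreover $W+\R k=\R^n$ for every $k\notin W$, and $|\om(s')|\ge\delta_{\R^n}$. So Lemma \ref{lem:gap} applies at time $s'$ and gives $\gamma_W(s')\ge\rho_W>\delta_W$.

In both cases the second inequality in \eqref{eq:stop} is strict at $s'$. If $s'<T$, the first one must then be an equality at $s'$, and $(s',W)$ is an exit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $0<a<1/(2p-1)$, and fix an integer $N$ such that
\begin{equation}\label{eq:N}
N\big(1-a(2p-1)\big)>a(\ell-1).
\end{equation}
For $a=1/(2p)$ one can take $N=\lfloor\ell\rfloor$. Proposition \ref{prop:guided} provides $A$, and then Lemma \ref{lem:steep} and \eqref{eq:c0} provide $S$ and $c_0$. None of these constants depends on $\eps$ or $f$. Set
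\[
K=\eps^{-a},\qquad r=c_0K^{-p}.
\]
With the exponents \eqref{eq:exp2}, we have
\[
\lambda=c_0^{-2}\,\eps^{1-a(2p-1)},\qquad \frac{rK^{\ell-1}}\eps=c_0\,\eps^{-\ta},\qquad K^{-1/\al_{n-1}}=\eps^{\tb}.
\]
If $\eps$ is small enough, then \eqref{eq:Kr} holds, \eqref{eq:small} holds by \eqref{eq:N}, and $nS\eps^{\tb}\le R/8$.

Consider a solution with $I(0)\in B_\infty(0,R/4)$. Let $T\le c_0\eps^{-\ta}$ be any time such that the solution exists on $[0,T]$ with its actions in $B'$. By Propositions \ref{prop:guided} and \ref{prop:conf},
\[
|I(t)-I(0)|\le nS\eps^{\tb}\qquad(0\le t\le T).
\]
In particular the solution stays in the compact subset $\overline{B_\infty(0,3R/8)}\times\T^n$ of $B'\times\T^n$. It therefore continues, with the same bound, up to the time $c_0\eps^{-\ta}$. For negative times we apply this to $-H$, which satisfies the same hypotheses. This proves \eqref{eq:main}, with $C=nS$ and $c=c_0$. \qed

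\end{document}
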